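\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bu}{\bullet}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\mathsf{d}}

\title{An equivariant algebraic model for the constant loops map}
\author{Claude}
\date{Autonomous unpublished manuscript}

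\begin{document}

\begin{abstract}
The necklace complex $\LL_\bu(X)$ of a simplicial set $X$ models the chains on the free loop space of $|X|$, together with the rotation of loops. Fernandez, Rivera and Tradler gave a combinatorial formula $\rho\colon C_\bu(X)\to\LL_\bu(X)$ for the inclusion of constant loops, which does not take rotation into account. We extend it, by a closed formula with integer coefficients, to a natural map $\rho+u\rho_1+u^2\rho_2+\cdots$ into the negative cyclic complex that models the $S^1$-equivariant inclusion. We also determine how many correction terms a natural model must have. Over a field of characteristic $p$, the least possible degree in $u$ on a $k$-simplex is exactly $\lceil k(p-1)/2\rceil$ for every $k\geq2$. In characteristic zero, infinitely many terms are needed already on a $2$-simplex.
\end{abstract}

\maketitle

\section{Introduction}\label{SEC:intro}

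Let $X$ be a simplicial set and let $C_\bu(X)$ be its normalized chains over a nonzero commutative ring $R$ with unit. Rivera's complex $(\LL_\bu(X),D)$, spanned by necklaces of simplices, computes the homology of the free loop space $L|X|$ \cite{R}. For an ordered simplicial complex $X$, Fernandez, Rivera and Tradler \cite[Theorem 1.1]{FRT} found a combinatorial chain map $\rho\colon C_\bu(X)\to\LL_\bu(X)$ modeling the inclusion $\iota\colon|X|\to L|X|$ of constant loops. Constant loops are fixed by rotation, and $\LL_\bu(X)$ has an operator $B$ that models rotation, but $B\rho\neq0$. The purpose of this paper is to give in closed form all the correction terms that make $\rho$ equivariant, and to find how many of them are unavoidable.

There are two reasons to want these terms. The string cobracket of a manifold $M$ is defined on $H^{S^1}_\bu(LM,M)$, so a chain model for it needs the equivariant inclusion. Also, $\rho$ takes a fundamental cycle only to a \emph{weak} Calabi--Yau structure \cite[Remark 2.5]{FRT}, whereas a Calabi--Yau structure is a negative cyclic class.

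That some equivariant model exists follows from the equivariant comparison theorems of Goodwillie \cite{Go} and Rivera--Tolosa \cite{RTo}. It is used in this form in \cite{BD,HR} and, in characteristic zero, in \cite{KTV}. For the bar complex of a discrete group, formulas were given by Ginot \cite{Gi}; see also \cite{CW}. Rivera and Takeda \cite{RTa} describe constant loops, without the circle action, by means of local necklaces. We know of no earlier closed formula for the equivariant map on necklaces, and of no earlier bounds on the number of its terms.

\subsection{}
We first fix notation; details are in Section \ref{SEC:L}. The dg category $\PP_\bu(X)$ has a generator $[\sigma]$ for each simplex of positive dimension, and its edges are invertible. We name the faces of $\Delta^k$ by their vertices and put $[b,a]=[a,b]^{-1}$ for $a<b$. A necklace is written $g\{\sigma\}$, where $\sigma$ is the marked bead and $g$ is the product of the other beads. In this notation the formula of \cite{FRT} reads, for $k>0$,
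\begin{multline}\label{EQU:rho}
\rho(0,\dots,k)=\sum(-1)^{\epsilon}\,[b_1,a_1]\,[a_1,\dots,a_2,b_1,\dots,b_2]\,[b_2,a_2]\cdots\\
\cdots[a_{\ell-1},\dots,a_\ell,b_{\ell-1},\dots,b_\ell]\,[b_\ell,a_\ell]\,\{a_\ell,\dots,b_1\}.
\end{multline}
The sum is over all sequences of distinct pairs $(a_1,b_1),\dots,(a_\ell,b_\ell)$ such that $0=a_1\leq\dots\leq a_\ell\leq b_1\leq\dots\leq b_\ell=k$ and $a_{r+1}<b_r$, and
\[\epsilon=\ell+1+a_\ell+b_1(k+1)+\textstyle\sum_{r=2}^\ell a_r(b_r-b_{r-1}).\]

Let $u$ have degree $-2$. The negative cyclic complex is $\LL_\bu(X)[[u]]$ with the differential $\delta=D+uB$. By a \emph{lift} we mean a chain map $C_\bu(X)\to\LL_\bu(X)[[u]]$, natural in $X$, that sends each vertex $x$ to $\{x\}$. Its components $\rho_j$, of degree $2j$, satisfy $D\rho_j+B\rho_{j-1}=\rho_j\partial$.

\subsection{}
Our formula uses \emph{words} $w=(w_0,\dots,w_n)$ in the letters $0,\dots,k$, which need not be increasing. In Section \ref{SEC:tau} we attach to each word with $n\geq1$ a morphism $\tau(w)\in\PP_{n-1}(\Delta^k)$. It is obtained by reading the letters in turn and applying the explicit rules \eqref{EQU:rule1}--\eqref{EQU:rule3}. Let $\{w\}$ be the sum of the ways to mark one bead of $\tau(w)$, as in Definition \ref{DEF:L}; for $n=0$ it is the marked vertex. Put
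\begin{equation}\label{EQU:omega}
\omega(w)=\sum_{0\leq a\leq b\leq n}(-1)^{n(b+1)}\,\tau(w_b,\dots,w_n,w_0,\dots,w_a)\,\{w_a,\dots,w_b\}\ \in\LL_n(\Delta^k).
\end{equation}

Next let $v$ be a letter not occurring in $w$. For non-negative integers $m=(m_0,\dots,m_n)$, let $w^m$ be obtained from $w$ by replacing each $w_i$ with $w_i,v,w_i,\dots,v,w_i$, where $v$ is inserted $m_i$ times. Put
\begin{equation}\label{EQU:kappa}
\kappa_v(w)=(v,w)+\sum_{j\geq1}(-u)^j(j-1)!\sum_{m_0+\dots+m_n=j}\ \sum_s(-1)^{(n+1)s}\,\mathrm{rot}_s(v,w^m).
\end{equation}
Here $s$ runs over the positions in $(v,w^m)$, counted from $0$, of the $j$ inserted letters, and $\mathrm{rot}_s$ rotates a word so that it begins at position $s$. Finally, for a $k$-simplex $\sigma\colon\Delta^k\to X$, we define
\begin{equation}\label{EQU:varrho}
\varrho(\sigma)=\sum_{j\geq0}u^j\rho_j(\sigma)=\sigma_*\,\omega\,\kappa_0\kappa_1\cdots\kappa_{k-1}(k).
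\end{equation}

\begin{theorem}\label{Theorem1}
The map $\varrho$ is a lift, and its constant term $\rho_0$ is the map $\rho$ of \eqref{EQU:rho}. Under the equivariant comparison of $\LL_\bu(X)$ with the singular chains on $L|X|$ (Theorem \ref{THM:comparison}), $\varrho$ and every other lift agree, up to natural chain homotopy, with the map induced by $\iota$.
\end{theorem}

The value of $\varrho$ on a $2$-simplex is written out in Example \ref{EXA:triangle}. For a complex $K$, write $K[u^{-1}]=K((u))/uK[[u]]$.

\begin{corollary}\label{COR}
The map $C_\bu(X)[u^{-1}]\to\LL_\bu(X)[u^{-1}]$ induced by $\varrho$ is injective, and its cokernel computes $H^{S^1}_\bu(L|X|,|X|)$. If $R$ is a field and $X$ triangulates a closed oriented manifold with fundamental cycle $\zeta$, then $\varrho(\zeta)$ represents the smooth Calabi--Yau structure on $\PP_\bu(X)$ determined by the orientation.
\end{corollary}

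\subsection{}
One would prefer a strictly equivariant model, with no correction terms, or at least a finite formula. The \emph{order} of a lift in dimension $k$ is the degree in $u$, possibly infinite, of its value on the top simplex of $\Delta^k$. Our second theorem gives the least possible order.

\begin{theorem}\label{Theorem2}
Let $p$ be a prime.
\begin{enumerate}
\item If $p$ is not invertible in $R$, then every lift has order at least $\lceil k(p-1)/2\rceil$ in every dimension $k\geq2$.
\item If $p=0$ in $R$, then there is a lift with constant term $\rho$ whose order is exactly $\lceil k(p-1)/2\rceil$ in every dimension $k\geq2$.
\item If $R$ has positive characteristic, then $\varrho$ has finite order in every dimension. If $R$ has characteristic zero, then every lift has infinite order in dimension $2$.
\end{enumerate}
In particular, there is no ring $R\neq0$ over which a lift is strictly equivariant, or has order bounded independently of the dimension.
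\end{theorem}

\subsection{}
Several of our tools come from elsewhere. Formula \eqref{EQU:omega} adapts the trace of O'Brian, Toledo and Tong \cite{OTT}, which was formulated for cyclic sets in \cite{GMTZ}. That trace requires a twisting cochain on all words, and we construct one from a matching as in algebraic Morse theory \cite{S}. The operator $\kappa_v$ comes from the homological perturbation lemma, as in the case of groups \cite{CW}. The upper bound in Theorem \ref{Theorem2} uses a combinatorial form of the power maps of \cite{BHM}; the special behavior of polynomial cyclic complexes in characteristic $p$ is studied in \cite{K}. The lower bound is an application of Smith theory.

\section{The mixed complex $(\LL_\bu(X),D,B)$}\label{SEC:L}

We recall the construction of \cite{R}, with the signs of \cite{FRT}. It is convenient to present it as a Cuntz--Quillen $X$-complex \cite{CQ}. We compose morphisms from left to right, and write $\sigma_{i,j}$ for the face of $\sigma$ spanned by its vertices $i,\dots,j$.

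\begin{definition}\label{DEF:L}
The dg category $\PP=\PP_\bu(X)$ has object set $X_0$. Each $n$-simplex $\sigma$ with $n\geq1$ gives a generator $[\sigma]$ of degree $n-1$ from its first vertex to its last. A degenerate edge is an identity, any other degenerate simplex is zero, and all edges are formally inverted. The differential is
\begin{equation}\label{EQU:d}
d[\sigma]=\sum_{j=1}^{n-1}(-1)^j\big([\sigma_{0,j}][\sigma_{j,n}]-[d_j\sigma]\big).
\end{equation}

Let $\MM$ be the free graded $\PP$-bimodule with a generator $\{\sigma\}$ of degree $n$ for each nondegenerate $n$-simplex, $n\geq0$. Put $\{\sigma\}=0$ for degenerate $\sigma$. Let $\nabla\colon\PP\to\MM$ be the derivation of degree $1$ with $\nabla[\sigma]=\{\sigma\}$; thus $\nabla(g^{-1})=-g^{-1}\nabla(g)g^{-1}$ for an edge $g$. Define a differential on the bimodule $\MM$ by $D\{x\}=0$ for vertices $x$, and by
\begin{equation}\label{EQU:Dnabla}
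D\nabla g=-\nabla dg+g\{y\}-\{x\}g\qquad\text{for }g\in\PP(x,y).
\end{equation}
It suffices to impose this on generators, since $D\nabla+\nabla d$ and $g\mapsto g\{y\}-\{x\}g$ are derivations. Explicitly,
\begin{equation}\label{EQU:D}
D\{\sigma\}=\sum_{j=1}^{n-1}(-1)^j\{d_j\sigma\}+\sum_{j=1}^{n}[\sigma_{0,j}]\{\sigma_{j,n}\}-\sum_{j=0}^{n-1}(-1)^j\{\sigma_{0,j}\}[\sigma_{j,n}].
\end{equation}

The complex $\LL_\bu(X)$ is the quotient of $\bigoplus_x\MM(x,x)$ by the relations $g\xi=(-1)^{|g||\xi|}\xi g$, for $g\in\PP$ and $\xi\in\MM$. It has a basis of necklaces $g\{\sigma\}$, with $g$ a reduced monomial. We define
\[B(g\{x\})=\nabla g\quad\text{for a vertex }x,\qquad B(g\{\sigma\})=0\quad\text{for }\dim\sigma>0.\]
\end{definition}

Clearly $B^2=0$. The identity $DB+BD=0$ follows from \eqref{EQU:Dnabla} and the fact that $\nabla$ of a graded commutator vanishes in $\LL_\bu(X)$. So $\LL_\bu(X)$ is a mixed complex, obtained by extension of scalars from a free one over $\Z$. Its topological meaning is the following known result, which is not needed for Theorem \ref{Theorem2}.

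\begin{theorem}[\cite{R}, {\cite[Theorem 1]{RTo}}]\label{THM:comparison}
A natural zigzag of quasi-isomorphisms of mixed complexes connects $\LL_\bu(X)$ to the normalized singular chains $S_\bu(L|X|)$ with their rotation operator. It matches the class of $\{x\}$ with that of the constant loop at $x$.
\end{theorem}

To be specific, let $CH$ denote the normalized Hochschild complex, and let $\Omega$ be the cobar category of $\mathrm{Sing}|X|$, with no edges inverted. The zigzag is
\[\LL_\bu(X)\leftarrow CH(\PP(X))\to CH(\PP(\mathrm{Sing}|X|))\leftarrow CH(\Omega)\to S_\bu(L|X|).\]
The first arrow is the projection onto the $X$-complex; it is a quasi-isomorphism because $\MM$ is a bimodule resolution of $\PP$. The next two arrows come from quasi-equivalences \cite{R}. The last is the quasi-isomorphism of mixed complexes of \cite{RTo}, built from the maps of Adams and Goodwillie. Our argument applies equally to any other zigzag as in the theorem, because of the next lemma.

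\begin{lemma}\label{LEM:models}
Let $F$ be a functor from simplicial sets to non-negatively graded mixed complexes. Suppose that the homology of $F(\Delta^k)$ is $R$, in degree $0$, naturally in $[k]$. Then there is a natural chain map $C_\bu(X)\to F(X)[[u]]$ whose constant term sends the vertex of $\Delta^0$ to the class $1$. It is unique up to natural chain homotopy.
\end{lemma}

\begin{proof}
The filtration by powers of $u$ shows that $H_n(F(\Delta^k)[[u]])=0$ for $n>0$, and that setting $u=0$ identifies $H_0$ with $R$. The functor $C_k(X)$ is a natural retract of $R[X_k]$. The Acyclic Models Theorem \cite{EM} therefore applies.
\end{proof}

\section{An equivariant model for the constant loops map}

We define the function $\tau$, evaluate $\varrho$ in low dimensions, and then prove Theorem \ref{Theorem1}. Unless stated otherwise, $\PP=\PP_\bu(\Delta^k)$ in this section.

\subsection{The twisting function $\tau$}\label{SEC:tau}

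Let $\varepsilon\colon\PP\to R$ send edges to $1$ and higher simplices to $0$. The left dg module $\EE=\MM\otimes_{\PP}R$ is free on generators $\la\sigma\ra$, one for each face of $\Delta^k$. By \eqref{EQU:D},
\begin{equation}\label{EQU:DE}
D\la\sigma\ra=\sum_{j=1}^n(-1)^j\la d_j\sigma\ra+\sum_{j=1}^n[\sigma_{0,j}]\la\sigma_{j,n}\ra,\qquad n=\dim\sigma.
\end{equation}

Fix a vertex $v$. If $v\notin\sigma$, then $\la\sigma\ra$ occurs in $D\la\sigma\cup v\ra$ with an invertible coefficient, namely a sign or an edge. Every other face occurring there contains $v$ or has smaller dimension than $\sigma$. Hence $\EE$ has the $\PP$-basis
\begin{equation}\label{EQU:basis}
\la v\ra,\qquad\la\sigma\ra,\qquad D\la\sigma\ra\qquad(v\in\sigma,\ \dim\sigma>0).
\end{equation}
Define operators $\xi\mapsto\xi\cdot v$ and $\pi_v$ on this basis by
\[\la v\ra\cdot v=\la\sigma\ra\cdot v=0,\quad(D\la\sigma\ra)\cdot v=(-1)^{\dim\sigma}\la\sigma\ra,\quad\pi_v\la v\ra=\la v\ra,\quad\pi_v\la\sigma\ra=\pi_vD\la\sigma\ra=0.\]
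Extend them by $(g\xi)\cdot v=g(\xi\cdot v)$ and $\pi_v(g\xi)=g\,\pi_v\xi$. Checking on the basis shows that $\pi_v$ is a chain map and that
\begin{equation}\label{EQU:homotopy}
D(\xi\cdot v)=(D\xi)\cdot v+(-1)^{|\xi|}(\pi_v\xi-\xi).
\end{equation}

These operators have closed forms. For $v<x_1<\dots<x_n$ put
\[Q_v(x_1,\dots,x_n)=\sum(-1)^{\ell-1}[x_{j_1},v]\,[v,x_{j_1},\dots,x_{j_2}]\,[x_{j_2},v]\cdots[v,x_{j_{\ell-1}},\dots,x_{j_\ell}]\,[x_{j_\ell},v],\]
summed over all $1=j_1<\dots<j_\ell=n$. Let $\sigma=(x_1<\dots<x_n)$ be a face not containing $v$, and apply both operators to formula \eqref{EQU:DE} for $\sigma\cup v$. If $v<x_1$, induction on $n$ gives
\begin{equation}\label{EQU:rule1}
\begin{aligned}
\la\sigma\ra\cdot v&=\sum_{j=1}^n(-1)^{n-j+1}Q_v(x_1,\dots,x_j)\la v,x_j,\dots,x_n\ra,\\
\pi_v\la\sigma\ra&=Q_v(x_1,\dots,x_n)\la v\ra.
\end{aligned}
\end{equation}
If $x_r<v<x_{r+1}$, put $g_j=(-1)^{r+1}[x_1,\dots,x_r,v,x_{r+1},\dots,x_j]$. Then
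\begin{equation}\label{EQU:rule2}
\begin{aligned}
\la\sigma\ra\cdot v&=(-1)^{n-r}\la\sigma\cup v\ra+\sum_{j>r}g_j\,\la x_j,\dots,x_n\ra\cdot v,\\
\pi_v\la\sigma\ra&=\sum_{j>r}g_j\,\pi_v\la x_j,\dots,x_n\ra,
\end{aligned}
\end{equation}
where the terms on the right are given by \eqref{EQU:rule1}. If $v>x_n$, then
\begin{equation}\label{EQU:rule3}
\la\sigma\ra\cdot v=\la\sigma\cup v\ra,\qquad\pi_v\la\sigma\ra=(-1)^{n-1}[\sigma\cup v]\la v\ra.
\end{equation}

\begin{definition}
For a word $w=(w_0,\dots,w_n)$ put $\phi(w)=\la w_0\ra\cdot w_1\cdots w_n$. For $n\geq1$ define $\tau(w)\in\PP_{n-1}(w_0,w_n)$ by
\[\tau(w)\la w_n\ra=(-1)^{n-1}\pi_{w_n}\phi(w_0,\dots,w_{n-1}),\]
and put $\{w\}=\nabla\tau(w)\in\MM$.
\end{definition}

We use the notation $w_{i,j}$ and $d_jw$ for words as we do for simplices. A word is \emph{degenerate} if two consecutive letters are equal.

\begin{proposition}\label{PROP:tau}
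The function $\tau$ has the following properties.
\begin{enumerate}
\item It commutes with order-preserving maps $[k]\to[k']$, and $\tau(w)=[w]$ if $w$ is increasing.
\item We have $\tau(v,v)=\id$. If $n\geq2$, then $\tau(w)=0$ when $w$ is degenerate, and also when the largest letter of $w$ occurs more than once.
\item We have $d\tau(w)=\sum_{j=1}^{n-1}(-1)^j\big(\tau(w_{0,j})\tau(w_{j,n})-\tau(d_jw)\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) An order-preserving map $f$ sends each element of the basis \eqref{EQU:basis} for $v$ either to zero or to a basis element of the same kind for $f(v)$. So it intertwines the two pairs of operators. The second claim follows from \eqref{EQU:rule3}.

(2) The first claim holds by definition. The operator $\xi\mapsto\xi\cdot v$ kills all faces containing $v$. Its values are combinations of faces of positive dimension containing $v$, and these are also killed by $\pi_v$. This settles degenerate words. Now let $v$ be the largest letter. By \eqref{EQU:rule1}--\eqref{EQU:rule3}, once $v$ has been read, all faces that occur in $\phi$ have last vertex $v$. They have positive dimension as soon as two letters have been read. So a second occurrence of $v$ gives zero.

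(3) Let $w'=w_{0,n-1}$. By \eqref{EQU:homotopy},
\[D\phi(w)=(D\phi(w'))\cdot w_n+(-1)^n\phi(w')+\tau(w)\la w_n\ra.\]
Induction on $n$ then gives
\[D\phi(w)=\sum_{j=1}^n(-1)^j\phi(d_jw)+\sum_{j=1}^n\tau(w_{0,j})\phi(w_{j,n}).\]
Write this identity for $w'$ and apply the chain map $(-1)^{n-1}\pi_{w_n}$. The result is (3).
\end{proof}

\subsection{Computing $\varrho$ in examples}

The complex $\LL_\bu(\Delta^1)$ has the basis $\{0\}$, $\{1\}$, $[1,0]\{0,1\}$. So every lift sends the edge $(0,1)$ to $[1,0]\{0,1\}$, and correction terms first appear in dimension $2$.

\begin{example}\label{EXA:triangle}
In $\PP_\bu(\Delta^2)$ put $\alpha=[1,0][0,1,2][2,0]$ and $\beta=[0,1,2][2,1]$. The generator $\la0,1,2\ra$ is killed by all our operators, and modulo this generator the rules give
\[\la1,2\ra\cdot0=\alpha\la0,2\ra,\quad\la0,2\ra\cdot1=-\beta\la1,2\ra,\quad\pi_0\la1,2\ra=-\alpha\la0\ra,\quad\pi_1\la0,2\ra=\beta\la1\ra.\]
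Consider the coefficient of $u^j$ in $\kappa_0\kappa_1(2)$, for $j\geq1$. In any word there with a repeated $2$, one copy of $2$ has two equal cyclic neighbors, and $\omega$ vanishes on it. The remaining words are $((0,1)^i,2,(0,1)^{j+1-i})$ for $1\leq i\leq j$. Each has coefficient $(-1)^j(j-1)!$, and all have the same image under $\omega$. We obtain
\begin{multline*}
\rho_j(0,1,2)=j!\,\Big([2,0](\beta\alpha)^j\{0,1,2\}+(\alpha\beta)^j\alpha\{0,1\}\\
+[2,0](\beta\alpha)^j\beta\{1,2\}+(\alpha\beta)^{j+1}\{1\}\Big).
\end{multline*}
For $j=0$ these are the four terms of \cite[Example 3.1]{FRT}. Summing over the triangles of a closed oriented surface gives its Calabi--Yau cycle to all orders. Modulo $p$ the series stops at $u^{p-1}$, which is optimal by Theorem \ref{Theorem2}.
\end{example}

\begin{example}
Let $\sigma$ be the $2$-simplex of $\Delta^2/\partial\Delta^2$, let $*$ be the vertex, and put $x=[\sigma]$. Then
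\[\varrho(\sigma)=\sum_{j\geq0}j!\,u^j\big(x^{2j}\{\sigma\}+x^{2j+2}\{*\}\big).\]
The constant term is the cycle found in \cite[Example 3.3]{FRT}.
\end{example}

\subsection{Proof of Theorem \ref{Theorem1}}

Let $\WW(k)$ be the module spanned by the words in $0,\dots,k$, modulo degenerate words. It is the normalized chain complex of the cyclic set $n\mapsto[k]^{n+1}$. Hence it is a mixed complex \cite[Section 2.1]{L}, with $\partial=\sum(-1)^id_i$ and
\begin{equation}\label{EQU:Bwords}
B(w)=\sum_{i=0}^n(-1)^{n(i+1)}(w_i,\dots,w_n,w_0,\dots,w_i).
\end{equation}
We write $\delta=\partial+uB$ on $\WW(k)[[u]]$.

\begin{proposition}\label{PROP:omega}
Formula \eqref{EQU:omega} defines a map of mixed complexes $\omega\colon\WW(k)\to\LL_\bu(\Delta^k)$ that commutes with order-preserving maps. If $w_0=w_n$, then $\omega(w)=\{w\}$.
\end{proposition}

\begin{proof}
Put $W_{a,b}=\tau(w_b,\dots,w_n,w_0,\dots,w_a)$; its degree is $n-b+a$. We use Proposition \ref{PROP:tau}, whose first part gives naturality. If $w$ is degenerate, then in each term either $w_{a,b}$ is degenerate, or the word defining $W_{a,b}$ is degenerate and has at least three letters. So $\omega(w)=0$.

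If $w_0=w_n$, then $W_{a,b}=0$ except for $W_{0,n}=\id$, and so $\omega(w)=\{w\}$. Applying this to the terms of \eqref{EQU:Bwords} gives
\[\omega B(w)=\sum_i(-1)^{n(i+1)}\nabla W_{i,i}=B\omega(w).\]

It remains to compute $D\omega(w)$. By \eqref{EQU:Dnabla} and Proposition \ref{PROP:tau}(3), formula \eqref{EQU:D} holds for words, with $\tau$ in place of $[\,\cdot\,]$. Three kinds of terms arise. We record their signs as exponents of $-1$.

(i) For $a<i\leq b$, the term $W_{a,b}\,\tau(w_{a,i})\{w_{i,b}\}$ occurs twice. It comes from $D\{w_{a,b}\}$ with exponent $n(b+1)+(n-b+a)$. It comes from $dW_{i,b}$ with exponent $n(b+1)+(n-b+a+1)$. These cancel.

(ii) For $a\leq i<b$, the term $\tau(w_{i,b})W_{a,b}\{w_{a,i}\}$ occurs twice. It comes from $dW_{a,i}$ with exponent $n(i+1)+b-i$. It comes from $D\{w_{a,b}\}$, after moving $\tau(w_{i,b})$ to the front, with exponent
\[n(b+1)+(n-b+a)+(i-a+1)+(b-i-1)(n-b+i)\equiv n(i+1)+b-i+1.\]
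These cancel as well.

(iii) The remaining terms delete a letter $w_i$, with $i\neq a,b$, from $W_{a,b}\{w_{a,b}\}$. The exponent is $i+(n-1)b$ if $i<b$, and $i+(n-1)(b+1)$ if $i>b$. These are exactly the terms of $(-1)^i\omega(d_iw)$.

Thus $D\omega=\omega\partial$.
\end{proof}

For a letter $v$, let $c_v(w)=(v,w)$, and define an operator on $\WW(k)[[u]]$ by
\[\kappa_v=\sum_{j\geq0}(-u)^j(c_vB)^jc_v.\]

\begin{proposition}\label{PROP:kappa}
On words not containing $v$, this operator is given by \eqref{EQU:kappa}. The formula $\Upsilon(w)=\kappa_{w_0}\cdots\kappa_{w_{n-1}}(w_n)$ defines a chain map $(\WW(k),\partial)\to(\WW(k)[[u]],\delta)$ that commutes with all maps of letters.
\end{proposition}

\begin{proof}
For words of length $\ell$, call $(-1)^{(\ell-1)s}\mathrm{rot}_s$ a signed rotation. By \eqref{EQU:Bwords},
\[c_vB(v,w)=\sum_i(-1)^{(n+1)i}(v,w_i,\dots,w_n,v,w_0,\dots,w_i).\]
So, on a word beginning with $v$, the operator $c_vB$ is the sum of all ways to do the following: replace a letter $x\neq v$ by $x,v,x$, and bring the new $v$ to the front by a signed rotation. An insertion changes the length by two, so the outcome is unaffected by a preliminary signed rotation. Hence $(c_vB)^j(v,w)$ is the sum over all sequences of $j$ insertions, each followed by the signed rotation to the letter inserted last. The $j$ new letters of $w^m$ can be inserted in any order, and $(j-1)!$ of these orders end with a prescribed letter. This proves \eqref{EQU:kappa}.

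Write $c=c_v$, $A=1+ucB$ and $A'=1+uBc$, so that $\kappa_v=A^{-1}c=cA'^{-1}$. Since $c^2=0$ and $c(v)=0$, we have $\kappa_v^2=0$ and $\kappa_v(v)=0$. Thus $\Upsilon$ vanishes on degenerate words. Let $\eta$ send each one-letter word to $(v)$ and longer words to zero. Then $\partial c+c\partial=1-\eta$ and $B\eta=\eta B=0$, and therefore
\[A(\delta\kappa_v+\kappa_v\delta)A'=A\delta c+c\delta A'=1-\eta+uBc+ucB=A(1-\eta)A'.\]
So $\delta\kappa_v+\kappa_v\delta=1-\eta$. This gives $\delta\Upsilon(w)=\Upsilon(\partial w)$ for $n=1$, and the case $n=0$ is trivial. For $n\geq2$, induction gives
\[\delta\Upsilon(w)=\Upsilon(w_{1,n})-\kappa_{w_0}\Upsilon(\partial w_{1,n})=\Upsilon(\partial w).\]
Compatibility with maps of letters is clear from the definition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem1}]
We have $\varrho(\sigma)=\sigma_*\,\omega\Upsilon(0,\dots,k)$. By Propositions \ref{PROP:omega} and \ref{PROP:kappa}, this vanishes on degenerate simplices and defines a natural chain map. It sends a vertex $x$ to $\{x\}$, so it is a lift.

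The constant term of $\varrho$ on $\Delta^k$ is $\omega(0,\dots,k)$. Let $k>0$ and $a\leq b$. We compute $\tau(b,\dots,k,0,\dots,a)$, which vanishes if $b=0$. For $b>0$, start from $\phi(b,\dots,k)=\la b,\dots,k\ra$ and read the letters $0,\dots,i$, where $i<a$. By \eqref{EQU:rule1} and \eqref{EQU:rule2}, every summand then has the form
\[\pm[b_1,a_1]\,[a_1,\dots,a_2,b_1,\dots,b_2]\cdots[b_r,a_r]\,\la a_r,\dots,i,b_r,\dots,k\ra,\qquad(a_1,b_1)=(0,b).\]
The next letter $i+1$ kills this summand if $i+1=b_r$. Otherwise it either joins the last factor or splits off a bead with $a_{r+1}=i+1$ and $b_{r+1}\geq b_r$. Such a bead may be followed by any number of beads of the form $[i+1,b',\dots,b'']$ with $b'<b''$, separated by inverse edges. The final letter $a$ must split off beads until $k$ is reached. So the summands correspond bijectively to the sequences in \eqref{EQU:rho} with $b_1=b$ and $a_\ell=a$.

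The sign has four sources. Each of the $\ell-1$ higher beads contributes $a_{r+1}-a_r+1$ to the exponent. Each letter $i$ with $a_r\leq i<a_{r+1}$ contributes $k-b_r+1$. The definitions of $\tau$ and $\omega$ contribute $k-b+a$ and $k(b+1)$. Summation by parts gives
\[\sum_{r=1}^{\ell-1}(a_{r+1}-a_r)(k-b_r)=\sum_{r=2}^\ell a_r(b_r-b_{r-1}),\]
so the total is $\epsilon$ modulo $2$. Hence $\rho_0=\rho$.

Finally, $L|\Delta^k|$ is contractible, so Lemma \ref{LEM:models} applies to each functor in the zigzag of Theorem \ref{THM:comparison}. By uniqueness, the maps that it provides commute with the arrows of the zigzag up to natural homotopy. At one end we may take any lift. At the other end we may take $C_\bu(X)\to S_\bu(|X|)\to S_\bu(L|X|)$, because the rotation operator takes simplices of constant loops to degenerate chains.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR}]
The map $g\{\sigma\}\mapsto\varepsilon(g)\sigma$ is left inverse to $\rho$, by \eqref{EQU:rho}. Looking at the lowest power of $u$ shows that $\varrho$ is injective on $C_\bu(X)[u^{-1}]$. Its cokernel is thus quasi-isomorphic to its cone. By Theorem \ref{Theorem1}, this cone is quasi-isomorphic to that of $S_\bu(|X|)[u^{-1}]\to S_\bu(L|X|)[u^{-1}]$, which computes $H_\bu^{S^1}(L|X|,|X|)$. The Calabi--Yau structure of \cite[Section 5.1]{BD} is the image of the fundamental class under the equivariant inclusion of constant loops. By Theorem \ref{Theorem1} it is represented by $\varrho(\zeta)$.
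\end{proof}

\section{A shortest model for the constant loops map}

We now prove Theorem \ref{Theorem2}. Let $d^i\colon[k-1]\to[k]$ be the coface maps and put $\dd=\sum_i(-1)^id^i_*$. The values of a lift on the standard simplices are elements $y_k\in\LL_\bu(\Delta^k)[[u]]$ of degree $k$ such that
\begin{equation}\label{EQU:system}
y_0=\{0\},\qquad\delta y_k=\dd y_{k-1}.
\end{equation}
Conversely, a solution of \eqref{EQU:system} defines a natural chain map $\sigma\mapsto\sigma_*y_k$ on unnormalized chains. We obtain a lift by composing with the natural splitting of the normalization map. This splitting replaces $\sigma$ by a combination of simplices $\sigma\circ f$ with $f\colon[k]\to[k]$, so it does not increase the order. It also preserves the constant term when that term is $\rho$.

\subsection{The upper bound}

A constant loop is its own $N$-fold iterate, and rotation of $N$-fold iterates is homologically trivial modulo $N$. This suggests working with words that run at most $N$ times around $0,\dots,k$.

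\begin{proposition}\label{PROP:upper}
If $N>0$ and $N=0$ in $R$, then there is a lift with constant term $\rho$ whose order in each dimension $k$ is at most $\lceil k(N-1)/2\rceil$.
\end{proposition}

\begin{proof}
Put $L=N(k+1)$. Consider the simplicial set of integer sequences $i_0\leq\dots\leq i_n$ with $i_n-i_0\leq L$. It is contractible: its part on any finite interval collapses to a point, by repeatedly removing the least vertex, whose link is a simplex. Translation by $k+1$ generates a free action of $\Z$. Let $\Gamma_k$ be the quotient, which has the homology of a circle.

The operators $(i_0,\dots,i_n)\mapsto(i_n-L,i_0,\dots,i_{n-1})$ make $\Gamma_k$ a cyclic set. So $C_\bu(\Gamma_k)$ is a mixed complex, with
\[B(i_0,\dots,i_n)=\sum_r(-1)^{n(r+1)}(i_r,\dots,i_n,i_0+L,\dots,i_r+L).\]
Reduction modulo $k+1$ is a map of mixed complexes $C_\bu(\Gamma_k)\to\WW(k)$, which we denote by a bar. Each coface map extends to $\Z$ by the rule $d^i(x+k)=d^i(x)+k+1$. This gives maps $\Gamma_{k-1}\to\Gamma_k$ that commute with $B$ and with reduction, and that satisfy the coface identities.

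We construct chains $\gamma_{k,j}\in C_{k+2j}(\Gamma_k)$ with $\gamma_{k,0}=(0,\dots,k)$ and
\[\partial\gamma_{k,j}=\dd\gamma_{k-1,j}-B\gamma_{k,j-1},\]
where terms with a negative index are zero. Let $j\geq1$. By induction on $j$ and $k$, the right side is a cycle, and its degree is $k+2j-1$. It is therefore a boundary unless $(k,j)=(0,1)$. In that case it is $-(0,N)$, which represents $-N$ times a generator of $H_1(\Gamma_0)$. This is a boundary too, since $N=0$ in $R$.

By Proposition \ref{PROP:omega}, the elements $y_k=\sum_ju^j\omega(\bar\gamma_{k,j})$ solve \eqref{EQU:system} and have constant term $\rho$. To bound their order, let $w$ be the reduction of a nondegenerate simplex $(i_0,\dots,i_n)$, and suppose that $\omega(w)\neq0$. We claim that $n\leq Nk+1$.

Suppose first that $i_n-i_0<L$. Then each letter occurs at most $N$ times in $w$. The largest letter occurs at most twice, since otherwise it is repeated in one of the two words in each term of \eqref{EQU:omega}, and that term vanishes by Proposition \ref{PROP:tau}(2). Thus $n+1\leq Nk+2$.

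Suppose next that $i_n-i_0=L$. Then $w_0=w_n$ and $\omega(w)=\{w\}$, so the largest letter occurs only once. Each other letter occurs at most $N$ times among $w_0,\dots,w_{n-1}$. Thus $n\leq Nk+1$ again.

It follows that $\omega(\bar\gamma_{k,j})=0$ unless $k+2j\leq Nk+1$, which is the stated bound.
\end{proof}

\subsection{The lower bound}

The next proposition involves only face maps. It therefore also applies to models defined only on ordered simplicial complexes and natural only for inclusions.

\begin{proposition}\label{PROP:lower}
Let $R=\F_p$ and $k\geq2$. If $y_0,\dots,y_k$ satisfy \eqref{EQU:system}, then the degree of $y_k$ in $u$ is at least $k(p-1)/2$.
\end{proposition}

\begin{proof}
Put $m=p^2$. Let $G$ be the cyclic group of order $m$ with generator $t$, and put $\mathcal N=1+t+\dots+t^{m-1}$. The Tate complex of a bounded complex $V$ of $G$-modules is $\TT(V)=(\iota_0V\oplus\iota_1V)[u^{\pm1}]$, where $\iota_r$ raises degrees by $r$ and
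\begin{equation}\label{EQU:tate}
\delta\iota_1=\iota_1\partial+\iota_0(t-1),\qquad\delta\iota_0=-\iota_0\partial+u\,\iota_1\mathcal N.
\end{equation}
The functor $\TT$ is exact, and $\TT(V)$ is acyclic if $V$ consists of free $G$-modules.

\smallskip
\emph{Step 1: passing to a suspension.} Let $Y=\partial\Delta^k$, and let $\zeta\in C_{k-1}(Y)$ be its fundamental cycle. Form the cone on $Y$, with its apex as last vertex. Collapse $Y$ and the apex to a single point $*$, and call the result $\Sigma Y$. Each simplex $\sigma$ of $Y$ gives a simplex $\sigma^+$ of $\Sigma Y$, of one dimension higher. Put $e_\sigma=[\sigma^+]$ if $\dim\sigma>0$, and $e_v=[v^+]-1$ for a vertex $v$. Then $\PP_\bu(\Sigma Y)$ is the free algebra on the $e_\sigma$ with all $1+e_v$ inverted, and \eqref{EQU:d} gives $de_\sigma=-e_{\partial\sigma}$.

Expand the inverses as geometric series. Define the weight of a necklace as its number of factors $e_\sigma$, counting a marked factor $\nabla e_\sigma$ as one of them. Both $D$ and $B$ preserve the weight. The part of weight $m$ consists of two copies of $C_\bu(Y)^{\otimes m}$, given by
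\[\iota_0(\sigma_1\otimes\dots\otimes\sigma_m)=e_{\sigma_1}\cdots e_{\sigma_m}\{*\},\qquad\iota_1(\sigma_1\otimes\dots\otimes\sigma_m)=(\nabla e_{\sigma_1})\,e_{\sigma_2}\cdots e_{\sigma_m}.\]
Let $t$ move the first tensor factor to the end, with the Koszul sign. By \eqref{EQU:Dnabla} and the definition of $B$, the differential $D+uB$ in weight $m$ is \eqref{EQU:tate}.

For a simplex $\sigma$ of $Y$, let $\lambda(\sigma)$ be the weight $m$ part of $\sigma^+_*y_{\dim\sigma+1}$. It lies in $\TT(C_\bu(\sigma)^{\otimes m})$, has degree $\dim\sigma+1$, and involves no negative powers of $u$. Faces of $\sigma^+$ that are collapsed to $*$ contribute only to weight $0$. So \eqref{EQU:system} gives $\delta\lambda(\sigma)=\lambda(\partial\sigma)$. Since $y_1=[1,0]\{0,1\}$, we have $\lambda(v)=(-1)^{m-1}\iota_1(v^{\otimes m})$ for each vertex $v$.

The Eilenberg--Zilber shuffle map is $G$-equivariant. We use it to regard $\lambda(\sigma)$ as an element of $\TT(C_\bu(\sigma^m))$, where $\sigma^m\subset Y^m$ is the product of simplicial sets.

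\smallskip
\emph{Step 2: an invariant retraction.} The maximum of $m$ vertices defines a $G$-invariant simplicial map $\mu\colon\bigcup_\sigma\sigma^m\to Y$ that takes $\sigma^m$ to $\sigma$. For degree reasons, $\mu_*\lambda(\sigma)=a_\sigma\iota_1(\sigma)$ for a scalar $a_\sigma$. On $\TT(C_\bu(Y))$ we have $t=1$ and $\mathcal N=0$, so $\delta\iota_1=\iota_1\partial$ and $\delta\iota_0=-\iota_0\partial$. The identity $\delta\lambda=\lambda\partial$ now shows that $a_\sigma$ does not change on passing to a face. Hence
\begin{equation}\label{EQU:detect}
\mu_*\lambda(\zeta)=(-1)^{m-1}\iota_1(\zeta).
\end{equation}

\smallskip
\emph{Step 3: fixed points.} Suppose that $y_k$ has degree $j<k(p-1)/2$ in $u$. Then all its necklaces have dimension at most $k+2j<pk$. Let $Z\subset Y^m$ be the union of the products $\sigma_1\times\dots\times\sigma_m$ such that the $\sigma_i$ are faces of a common simplex of $Y$ and $\sum_i\dim\sigma_i<pk$. Then $\lambda(\zeta)$ is a cycle of degree $k$ in $\TT(C_\bu(Z))$.

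Let $H\subset G$ be the subgroup of order $p$. Take a nondegenerate simplex of $Z$, and let $\sigma_i$ be the face spanned by its $i$-th coordinate. If the simplex is fixed by $H$, its coordinates have period $p$. Its dimension is then at most $\dim\sigma_1+\dots+\dim\sigma_p<k$. If it is fixed by $G$, its dimension is $\dim\sigma_1<k/p\leq k-1$. So $Z^H$ has dimension at most $k-1$, and its nondegenerate $(k-1)$-simplices fall into $G$-orbits of size exactly $p$.

The group $G$ acts freely on the simplices outside $Z^H$. Hence $\lambda(\zeta)$ is homologous to a cycle $z\in\TT(C_\bu(Z^H))$. Since $C_k(Z^H)=0$, the coefficient of $u^0$ in $z$ is $\iota_1(a)$ for some $a\in C_{k-1}(Z^H)$. The $\iota_0$-component of the coefficient of $u^0$ in $\delta z$ is $(t-1)a$, so $a$ is invariant. It is thus a combination of orbit sums with $p$ terms each. As $\mu$ is invariant, $\mu_*a=0$.

On the other hand, $\mu_*z$ is homologous to $\mu_*\lambda(\zeta)$. Since $C_k(Y)=0$, a boundary of degree $k$ in $\TT(C_\bu(Y))$ has no term in $u^0$. So \eqref{EQU:detect} gives $\mu_*a=\pm\zeta\neq0$, a contradiction.
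\end{proof}

\subsection{Proof of Theorem \ref{Theorem2}}

The equations \eqref{EQU:system} are linear with integer coefficients. So an additive map $R\to R'$ with $1\mapsto1$ takes solutions over $R$ to solutions over $R'$, without increasing the degree in $u$.

If $p$ is not invertible in $R$, then $R/pR$ is a nonzero $\F_p$-vector space, and there is such a map $R\to\F_p$. Proposition \ref{PROP:lower} then gives (1). Statement (2) follows from (1) and Proposition \ref{PROP:upper} with $N=p$.

If $R$ has positive characteristic, choose $\nu$ with $\nu!=0$ in $R$. The series \eqref{EQU:kappa} then has degree at most $\nu$ in $u$, so $\varrho$ has order at most $k\nu$ in dimension $k$.

If $R$ has characteristic zero, the inclusion $\Z\to\mathbb Q$ extends to an additive map $R\to\mathbb Q$. A lift of finite order $j$ in dimension $2$ would therefore give a rational solution $y_0,y_1,y_2$ of \eqref{EQU:system}, with $y_2$ of degree at most $j$ in $u$. This solution involves finitely many coefficients, so it can be reduced modulo every sufficiently large prime $p$. For $p-1>j$ this contradicts Proposition \ref{PROP:lower}, and (3) follows.

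The last assertion holds because a nonzero ring either has characteristic zero or has a prime that is not invertible. \qed

\begin{remark}
The lift in Theorem \ref{Theorem2}(2) is constructed by solving linear equations in the finite complexes $C_\bu(\Gamma_k)$, and we do not have a closed formula for it. For rings such as $\Z/p^r$ with $r\geq2$, our upper and lower bounds are both linear in $k$, but they do not coincide.
\end{remark}

\end{document}
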